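\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Short proofs of the formulas for lattice paths\\
avoiding periodic staircase boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chapman, Chow, Khetan, Moulton, and Waters counted, by number of corners,
two families of lattice paths that avoid a periodic staircase.
We show that each of their formulas is $1/n$ times a number of
compositions, and we prove both by one application of the cycle lemma.
We also derive their second theorem, on binary sequences,
from a telescoping sum.

\medskip\noindent
\emph{Keywords:} lattice path, staircase, corner, cycle lemma, ballot theorem
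\end{abstract}

\section{Background and results}
\label{sec:intro}

All lattice paths in this note are made of unit north and east steps.
A \emph{northwest corner} is a north step followed by an east step,
and a \emph{southeast corner} is an east step followed by a north step.

The generalized ballot theorem counts the paths that stay strictly below
a line $x=ky$, for a positive integer~$k$. Its answer is a difference of
two terms, and so is its refinement by corners; see Goulden and
Serrano~\cite{GS}. Chapman, Chow, Khetan, Moulton, and Waters~\cite{CCKMW}
discovered that formulas of the same shape hold for certain staircase
boundaries and endpoints. Our purpose is to give much shorter,
self-contained proofs of their results.

\begin{defn}
For positive integers $s$ and $t$, the staircase $A_{s,t}$ begins at
$(0,t)$ and alternates forever between $s$ east steps and $t$ north steps,
going east first. A path \emph{avoids} a staircase if the two have no
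point in common.
\end{defn}

\begin{defn}
If $\pi$ is a path, then $\pi^+$ is $\pi$ with an extra north step attached
at each end. For a set $S$ of paths, $S^+=\{\pi^+:\pi\in S\}$.
\end{defn}

We take $\binom{m}{k}$ to be zero unless $0\le k\le m$, except that
$\binom{-1}{-1}=1$. Then $\binom{N-1}{c-1}$ counts the compositions of $N$
into $c$ positive parts even when $N=0$.\footnote{The exception matters
only in Theorem~\ref{thm:corners}(2) with $s=n=c=1$, where the statement
forces it: the one path in $S_2^+$ is vertical, and (\ref{eq:two}) reads
$t-t\binom{-1}{-1}$.}
The main theorem of~\cite{CCKMW} is the following.

\begin{thm}
\label{thm:corners}
Fix positive integers $s,t,n,c$. Among the paths that avoid $A_{s,t}$,
let $S_1$ consist of those from $(0,0)$ to $(sn+1,tn)$, and let $S_2$
consist of those from $(1,0)$ to $(sn,tn-1)$.
\begin{enumerate}
\item[(1)] The number of members of $S_1^+$ with $c$ northwest corners is
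\begin{equation}
\label{eq:one}
t\binom{sn}{c-1}\binom{tn}{c-1}-s\binom{sn-1}{c-2}\binom{tn+1}{c}.
\end{equation}
\item[(2)] The number of members of $S_2^+$ with $c$ northwest corners is
\begin{equation}
\label{eq:two}
t\binom{sn-1}{c-1}\binom{tn-1}{c-1}-s\binom{sn-2}{c-2}\binom{tn}{c}.
\end{equation}
\end{enumerate}
The same formulas hold for southeast corners.
\end{thm}

\begin{cor}
\label{cor:total}
In the same notation,
\[
|S_1|=t\binom{sn+tn}{tn}-s\binom{sn+tn}{tn-1},\qquad
|S_2|=t\binom{sn+tn-2}{tn-1}-s\binom{sn+tn-2}{tn-2}.
\]
\end{cor}

The proof of Theorem~\ref{thm:corners} in~\cite{CCKMW} reads each formula
as all paths minus bad paths. It cuts a bad path and swaps the pieces,
follows the corners through a second bijection to pairs of binary strings,
and uses a third bijection to correct the count in part~(2).
Irving and Rattan~\cite{IR} recover the staircase results from a more
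general theory of cyclically shifting boundaries. Their corner formula is
also proved by counting bad paths, with a refinement of the bijection
of~\cite{GS}.

We do not count bad paths. Both (\ref{eq:one}) and (\ref{eq:two}) are equal to
\begin{equation}
\label{eq:product}
\frac1n\binom{tn}{c}\binom{N-1}{c-1},
\end{equation}
where $N=sn\pm1$ is the number of east steps. If a path is recorded by its
number of east steps at each height, then $c$ is the number of nonzero
entries in the record, which no cyclic shift can change.
So the cycle lemma gives~(\ref{eq:product}) directly, for both parts at once.

The ingredients of this argument are not new. The cycle lemma is due to
Dvoretzky and Motzkin~\cite{DM}, and we use Spitzer's
version~\cite{Sp}, whose proof we include.
Shifting in blocks of $t$ rows is the device by which \cite{CCKMW},
following Raney~\cite{Ra}, gives a second proof of
Corollary~\ref{cor:total}, though not of
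Theorem~\ref{thm:corners}.\footnote{We refer to the arXiv version
of~\cite{CCKMW}. The summary of that paper in~\cite{IR} associates the
cycle lemma with the refined count as well.}
A product of the same form as~(\ref{eq:product}) appears in
\cite[Section~4]{IR}, as a consequence of the corner formulas there, and
cyclic shifts are a familiar way to count corners of paths bounded by a
straight line~\cite{DNS}. Our contribution is to observe that the block
shift already proves the whole of Theorem~\ref{thm:corners}.

The second theorem of~\cite{CCKMW} concerns binary sequences.
A \emph{change} in such a sequence is an occurrence of $01$ or~$10$, and
its \emph{position} is the position of its first digit.

\begin{thm}
\label{thm:binary}
Fix $n\ge1$ and $s\ge0$, and put $L=(s+2)n$. Call a binary sequence of
length $L+1$ \emph{admissible} if, for every $j\ge1$, it has no $j$th
occurrence of $10$ at a position smaller than $(s+2)j+1$.
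For $0\le r\le 2n$, the number of admissible sequences with at most $r$
changes is
\begin{equation}
\label{eq:binary}
2\binom{L-1}{r}-(s-2)\sum_{i=0}^{r-1}\binom{L-1}{i}.
\end{equation}
\end{thm}

The original proof combines a recurrence, an induction on~$n$, and Raney's
argument for the extreme case. We show directly that, among all sequences
with exactly $r$ changes, the proportion of admissible ones is $1-r/(2n)$.
The tool is a telescoping identity for the minima of cyclic shifts.
It goes back to the fluctuation theory of Kac~\cite{Kac} and
Dwass~\cite{Dw}, and Nakamigawa and Tokushige~\cite{NT} have used a
weighted cycle lemma of this kind to count lattice paths.

\begin{defn}
For $s\ge0$, the staircase $B_s$ runs east from $(0,2)$ to $(s+1,2)$, and
then alternates forever between two north steps and $s$ east steps.
\end{defn}

\begin{cor}
\label{cor:sum}
Let $n\ge1$, $k\ge0$, and $L=2(k+1)n$. Among the paths of length $L+1$ from
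the origin, those that avoid $B_{2k}$ and those that satisfy $x>ky$ after
leaving the origin are both counted by
\begin{equation}
\label{eq:sum}
\binom{L}{2n}-(k-1)\sum_{i=0}^{2n-1}\binom{L}{i}.
\end{equation}
\end{cor}

An admissible sequence has fewer than $2n$ changes, so the case $s=2$, $r=2n$
of Theorem~\ref{thm:binary} also gives the remaining corollary
of~\cite{CCKMW}: there are $2\binom{4n-1}{2n}=\binom{4n}{2n}$ admissible
sequences in all when $s=2$.

\section{Proofs of Theorem \ref{thm:corners} and Corollary \ref{cor:total}}
\label{sec:corners}

\begin{proof}[Proof of Theorem \ref{thm:corners}]
Put $N=sn+1$ in part~(1) and $N=sn-1$ in part~(2).
The points on or above $A_{s,t}$ are those with $0\le x\le si$ and $y\ge ti$
for some $i\ge1$. Hence a path that starts on the $x$-axis avoids $A_{s,t}$
iff it arrives at each height $ti$ that it reaches with $x>si$.
In particular, a path in $S_1$ has no east step at height~$tn$.

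In either part, then, a path $\pi$ is determined by the sequence
$e=(e_1,\dots,e_{tn})$, where $e_k$ is its number of east steps at height
$k-1$. The entries are nonnegative and sum to~$N$. Each nonzero entry is a
horizontal run of $\pi^+$ with a north step on both sides, so it
contributes one corner of each kind. We must therefore count within the set
$E$ of sequences with exactly $c$ nonzero entries.
Choosing the places of these entries and then their values gives
$|E|=\binom{tn}{c}\binom{N-1}{c-1}$.

The path avoids $A_{s,t}$ iff, for $0<i<n$, the integer
$e_1+\dots+e_{ti}$ is at least $si+1$ in part~(1), or at least $si$ in
part~(2). Since $iN/n=si\pm i/n$, both conditions say that
\begin{equation}
\label{eq:good}
d_i:=e_1+\dots+e_{ti}-\frac{iN}{n}>0\qquad(0<i<n).
\end{equation}
Take any $e\in E$ and extend it periodically, so that $d_0=0$ and
$d_{i+n}=d_i$. Shifting $e$ cyclically by $tj$ places to the left permutes
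$E$ and replaces $d_i$ by $d_{i+j}-d_j$. For $0\le j<n$, the shifted sequence
thus satisfies~(\ref{eq:good}) iff $d_j$ is strictly the smallest of
$d_0,\dots,d_{n-1}$. These numbers are distinct, because
$d_i\equiv\mp i/n\pmod 1$, so exactly one $j$ succeeds.
Counting the successful pairs $(e,j)$ shows that $|E|/n$ members of $E$
satisfy~(\ref{eq:good}). This is~(\ref{eq:product}).

Finally, the rule $k\binom{m}{k}=m\binom{m-1}{k-1}$ and Pascal's rule, both
valid for all $m,k\ge0$, show that $n$ times (\ref{eq:one}) and $n$ times
(\ref{eq:two}) are respectively
\begin{align*}
\tbinom{sn}{c-1}\Bigl[tn\tbinom{tn}{c-1}-(c-1)\tbinom{tn+1}{c}\Bigr]
&=\tbinom{sn}{c-1}\Bigl[\tbinom{tn+1}{c}-\tbinom{tn}{c-1}\Bigr]
 =\tbinom{tn}{c}\tbinom{sn}{c-1},\\
\tbinom{tn}{c}\Bigl[c\tbinom{sn-1}{c-1}-sn\tbinom{sn-2}{c-2}\Bigr]
&=\tbinom{tn}{c}\Bigl[\tbinom{sn-1}{c-1}-\tbinom{sn-2}{c-2}\Bigr]
 =\tbinom{tn}{c}\tbinom{sn-2}{c-1}.
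\end{align*}
In each case this is $|E|$.
\end{proof}

For example, take $s=t=2$, $n=3$, and $N=7$.
The sequence $(0,1,3,0,1,2)$ has $(d_0,d_1,d_2)=(0,-\frac43,-\frac23)$.
The minimum is $d_1$, and the corresponding shift $(3,0,1,2,0,1)$ describes
a path in $S_1^+$ with four corners of each kind.

\begin{proof}[Proof of Corollary \ref{cor:total}]
Apply the same argument to all $\binom{N+tn-1}{tn-1}$ sequences with
sum~$N$. It gives
\[
|S_1|=\frac1n\binom{sn+tn}{tn-1},\qquad
|S_2|=\frac1n\binom{sn+tn-2}{tn-1}.
\]
These agree with the stated formulas because
$tn\binom{sn+tn}{tn}=(sn+1)\binom{sn+tn}{tn-1}$ and
$sn\binom{sn+tn-2}{tn-2}=(tn-1)\binom{sn+tn-2}{tn-1}$.
\end{proof}

\section{Proofs of Theorem \ref{thm:binary} and Corollary \ref{cor:sum}}
\label{sec:binary}

\begin{lem}
\label{lem:min}
Let $h,m,n$ be positive integers, let $L=mn$, and let $0\le r\le hn$.
For $R\subseteq\{1,\dots,L\}$, put
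\[
Z_j=hj-|R\cap[1,mj]|,\qquad
\mu(R)=\max\bigl(0,\min(Z_1,\dots,Z_n)\bigr).
\]
Then $\sum_{|R|=r}\mu(R)=(h-r/n)\binom{L}{r}$.
\end{lem}

\begin{proof}
Extend $R$ with period~$L$, so that $Z_0=0$ and
$Z_{j+n}=Z_j+hn-r\ge Z_j$ for all $j\ge0$. Then
$M_i=\min_{j>i}Z_j$ is attained among $Z_{i+1},\dots,Z_{i+n}$.
Let $R_i$ be $R$ shifted cyclically by $mi$ places to the left.
This shift replaces $Z_j$ by $Z_{i+j}-Z_i$, so
\[
\mu(R_i)=\max(0,M_i-Z_i)=M_i-\min(M_i,Z_i)=M_i-M_{i-1}.
\]
Therefore $\mu(R_1)+\dots+\mu(R_n)=M_n-M_0=hn-r$.
Now sum over all $R$ of size $r$ and divide by~$n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:binary}]
Use the notation of Lemma~\ref{lem:min} with $h=2$ and $m=s+2$.
A binary sequence is determined by its first digit $b$ and the set
$R\subseteq\{1,\dots,L\}$ of positions of its changes.
Its $j$th occurrence of $10$ is its $(2j-b)$th change.
So it is admissible iff
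\begin{equation}
\label{eq:adm}
b+|R\cap[1,mj]|<2j\qquad\text{for all }j\ge1.
\end{equation}
The condition for $j=n$ implies all later ones, so (\ref{eq:adm}) says that
$b<\min(Z_1,\dots,Z_n)$. Since $Z_1\le2$, exactly $\mu(R)$ choices of
$b\in\{0,1\}$ are allowed. By the lemma, the number of admissible sequences
with exactly $i\le 2n$ changes is
\begin{equation}
\label{eq:exact}
\Bigl(2-\frac in\Bigr)\binom{L}{i}
=2\binom{L}{i}-(s+2)\binom{L-1}{i-1}
=2\binom{L-1}{i}-s\binom{L-1}{i-1}.
\end{equation}
Summing over $0\le i\le r$ gives~(\ref{eq:binary}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sum}]
Put $f(i)=\bigl(1-\frac{i}{2n}\bigr)\binom{L}{i}
=\binom{L-1}{i}-k\binom{L-1}{i-1}$.

A path from the origin avoids $B_s$ iff it has no point with $x\le sj+1$ and
$y\ge2j$ for any $j\ge1$. Equivalently, fewer than $2j$ of its first
$(s+2)j+1$ steps go north, for every~$j$. This is~(\ref{eq:adm}), if $b$
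indicates whether the first step goes north and $R$ is the set of $p\ge1$ for
which step $p+1$ goes north. By~(\ref{eq:exact}) with $s=2k$, the paths
avoiding $B_{2k}$ number $2\sum_{i=0}^{2n}f(i)$.

Similarly, a path keeps $x>ky$ iff fewer than $j$ of its first $(k+1)j$ steps
go north, for every $j\ge1$. The condition for $j=2n$ implies all later ones,
whatever the last step may be. Let $R$ record which of the first $L$ steps go
north, and apply Lemma~\ref{lem:min} with $h=1$, $m=k+1$, and $2n$ in place
of~$n$. Now $Z_1\le1$, so $\mu(R)$ is $1$ for the paths we want and $0$ for
the others. With two choices for the last step, the total is again
$2\sum_{i=0}^{2n}f(i)$.

Since $f(-1)=f(2n)=0$, this common value is
\[
\sum_{i=0}^{2n}\bigl(f(i)+f(i-1)\bigr)
=\sum_{i=0}^{2n}\left[\binom{L}{i}-k\binom{L}{i-1}\right],
\]
which is~(\ref{eq:sum}).
\end{proof}

\end{document}
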